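# Hartree–Fock–Bogoliubov equilibrium of bosons at short range: collapse of the pair condensate and its stabilization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the equilibrium of a three-dimensional Bose gas with short-range repulsion in the Hartree–Fock–Bogoliubov (HFB) approach, at any positive temperature and coupling. The free energy is minimized over all Gaussian states, without assuming homogeneity. For a contact interaction, we prove that the homogeneous pair condensate of Bulakhov and Peletminskii is never the equilibrium state. The condensate gathers instead in one spherical droplet, whose radius grows as the fifth root of its particle number. We obtain the droplet's energy and profile, the exact equation of state, and the transition temperature. For a potential of small nonzero range, with scattering length $a$, the collapse stops at a density proportional to $a^{-1/2}$. We identify the resulting stable phase and its equation of state.

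## 1. Introduction

Bogoliubov's description of the weakly interacting Bose gas [1] becomes self-consistent when the full free energy is minimized over Gaussian states [2,3]. The resulting HFB theory contains both a condensate amplitude and a pair amplitude. For a contact interaction, the equation for the pair amplitude diverges. Tommasini and de Toledo Piza [4] found that renormalizing it gives either a free gas or an unstable one.

Bulakhov and Peletminskii [5] kept the bare coupling $U$ and obtained a homogeneous solution with self-eliminating divergence (SSED), which they interpret as a pure pair condensate. They identified the transition with the reversal temperature $T_r$ at which this solution ends. They also found numerically that its compressibility is negative, and inferred that a stable state must mix single-particle and pair condensates. That state was not constructed.

The closest rigorous results concern homogeneous states. Napiórkowski, Reuvers and Solovej proved that minimizers and a phase transition exist [6]. For a dilute gas with $U/a$ bounded, they proved that the transition is of first order, with a temperature shift linear in $a$ [7]. Mokrzański and Pałuba treated high density at zero temperature [8]. These works do not cover the contact limit, where $U/a\to\infty$. Moreover, a negative compressibility calls for inhomogeneous states.

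Our purpose is to solve this problem among all Gaussian states. Section 2 sets up the formalism. Section 3 derives the contact theory as a zero-range limit and finds its equilibrium (Theorems 1 and 2). Section 4 finds the stable phase at finite range (Theorem 3). Section 5 compares the observables with those of the SSED, and Section 6 discusses the results.

Several ideas are borrowed. The balance between confinement energy and external pressure is Ferrell's bubble mechanism [9], and the corresponding variational problem is that of Donsker and Varadhan [10]. The onset of the droplet follows the scheme of Biskup, Chayes and Kotecký for classical fluids [11]. Section 4 uses Dyson's trial function [12] and a variant of his lemma involving only high momenta, as in [13].

## 2. Variational formalism and basic inequalities

We set $\hbar=2m=k_B=1$, fix $T>0$ and $U>0$, and place the gas in a periodic cube $\Lambda$ of side $L$. The potential is either $U\delta$ or
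$$V(x)=Ur^{-3}v(x/r),\qquad 0\le v(x)\le C(1+|x|)^{-6},\qquad \int v=1,$$
with $v$ radial. We write $U=8\pi a_B$. The length called $a$ in [5] is this Born length $a_B$; our $a$ is the true scattering length of $V$. Constants may depend on $T$, $U$ and $v$.

Split the field as $\psi=\varphi+\tilde\psi$, with $\varphi=\langle\psi\rangle$. A Gaussian state is specified by $\varphi$ and
$$\gamma(x,x')=\langle\tilde\psi^\dagger(x')\tilde\psi(x)\rangle,\qquad \alpha(x,x')=\langle\tilde\psi(x)\tilde\psi(x')\rangle .$$
Its mean particle number is $N=\|\varphi\|^2+\operatorname{Tr}\gamma$. We admit all states of finite kinetic energy. For $V=U\delta$ we also require $\alpha$ to be continuous.

Let $\gamma$ have eigenvalues $\gamma_j$ and eigenfunctions $u_j$, and form the vector $b(x)=(\sqrt{\gamma_j}\,u_j(x))_j$. Then $\tilde n=|b|^2$ is the non-condensed density, and $\|\nabla b\|^2=\operatorname{Tr}(-\Delta\gamma)$. By Wick's rule the free energy is
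$$\mathcal F=\|\nabla\varphi\|^2+\operatorname{Tr}(-\Delta\gamma)-TS+W_1+W_2, \tag{1}$$
$$W_1=\frac12\int_\Lambda dx\int_{\mathbb R^3}dy\,V(y)\Big[|b|^2|b'|^2+|\langle b,b'\rangle|^2+|\varphi b'+\varphi' b|^2\Big],$$
$$W_2=\frac12\int_\Lambda dx\int_{\mathbb R^3}dy\,V(y)\,\big|\varphi\varphi'+\alpha(x,x+y)\big|^2 .$$
A prime denotes the value at $x+y$.

We use four standard facts.

**(i)** Let $\mathfrak s(t)=(1+t)\ln(1+t)-t\ln t$. The entropy obeys $S\le S(\gamma):=\operatorname{Tr}\mathfrak s(\gamma)$, with equality if $\alpha=0$.

**(ii)** For an operator $0\le\theta\le1$, we have $S(\theta\gamma\theta)\ge\operatorname{Tr}\theta\,\mathfrak s(\gamma)\,\theta$. This is Jensen's inequality in the eigenbasis of $\theta\gamma\theta$, since $\mathfrak s$ is concave and $\mathfrak s(0)=0$.

**(iii)** If $\omega(p)\ge0$ and $\inf Y(x)>0$, then
$$\operatorname{Tr}[(\omega+Y)\gamma]-TS(\gamma)\ge \frac{T}{L^3}\sum_p\int_\Lambda\ln\big(1-e^{-[\omega(p)+Y(x)]/T}\big)\,dx. \tag{2}$$
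Indeed, the minimum over $\gamma$ is $T\operatorname{Tr}\ln(1-e^{-(\omega+Y)/T})$. Expand the logarithm and apply the Golden–Thompson inequality [14] to each term.

**(iv)** Let $A\subset\mathbb R^3$ be open, with lowest Dirichlet eigenvalue $\lambda_1(A)$, and let $B$ be a ball of the same volume. The quantitative Faber–Krahn inequality [15] states that
$$|A|^{2/3}[\lambda_1(A)-\lambda_1(B)]\ge c\inf_{x_0}\big(|A\triangle(B+x_0)|/|A|\big)^2 .$$

## 3. Contact interaction

### 3.1. Self-elimination in an arbitrary state

For $V=U\delta$, Eq. (1) and fact (i) give
$$\mathcal F\ge\mathcal G+\frac U2\int|\varphi^2+\alpha(x,x)|^2\,dx, \tag{3}$$
$$\mathcal G(\varphi,\gamma)=\|\nabla\varphi\|^2+\operatorname{Tr}(-\Delta\gamma)-TS(\gamma)+U\int(\tilde n^2+2\tilde n|\varphi|^2)\,dx .$$
Let $F_r(N,L)$ be the infimum of $\mathcal F$ at fixed $N$, with $r=0$ denoting the contact interaction.

**Theorem 1.** *At fixed $N$ and $L$,*
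$$\lim_{r\to0}F_r(N,L)=F_0(N,L)=\inf\mathcal G .$$
*The same holds if all infima are restricted to homogeneous states.*

*Proof.* By (3), $F_0\ge\inf\mathcal G$. For the converse we may assume $\varphi\ne0$, after an arbitrarily small perturbation. We may also project $\varphi$ and $\gamma$ onto momenta $|p|\le Q_0$. As $Q_0\to\infty$, the quartic terms converge because $H^1\subset L^4$, and (ii) controls the entropy.

For $Q>2Q_0$, let $k(x)$ be the average of $e^{ipx}$ over the box momenta with $Q\le|p|\le2Q$. Then $k(0)=1$, $\|k\|^2=O(Q^{-3})$ and $\|\nabla k\|^2=O(Q^{-1})$. The kernel
$$\alpha(x,x')=-\varphi(x)\varphi(x')k(x-x')$$
involves only momenta above $Q_0$. Place these modes in the pure Gaussian state with this pair amplitude. Its density matrix is
$$\gamma_1=(\tfrac14+\alpha\alpha^*)^{1/2}-\tfrac12\le\alpha\alpha^* . \tag{4}$$
Thus the added density is $O(Q^{-3})$ uniformly, the added kinetic energy is $O(Q^{-1})$, and the entropy is unchanged. Also $W_2=0$. Rescaling $\varphi$ by a factor tending to one restores $N$. Hence $F_0=\inf\mathcal G$. These trial states are smooth, so they also give $\limsup_{r\to0}F_r\le F_0$.

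By (2), states with bounded $\mathcal F$ have $\varphi$ and $b$ bounded in $H^1$. Interpolation between $L^2$ and $L^6$ gives
$$\|b'-b\|_4+\|\varphi'-\varphi\|_4\le C|y|^{1/4}.$$
So $W_1$ differs from its contact value by $O(r^{1/4})$. Since $W_2\ge0$, we get $F_r\ge\inf\mathcal G-Cr^{1/4}$. Every step preserves homogeneity. ∎

For a homogeneous stationary point of $\mathcal G$ with $|\varphi|^2=n_0>0$, the chemical potential is $2U\tilde n$ and the spectrum is $p^2+2Un_0$. This is the SSED. By (3), its defining relation $|\alpha(x,x)|=|\varphi|^2$ holds in mean square along every minimizing sequence, homogeneous or not.

### 3.2. Normal state

The pressure and density of the ideal gas at chemical potential $z\le0$ are
$$p_0(z)=T\lambda^{-3}g_{5/2}(e^{z/T}),\qquad \rho(z)=p_0'(z)=\lambda^{-3}g_{3/2}(e^{z/T}),$$
where $\lambda=\sqrt{4\pi/T}$ and $g_s(t)=\sum_{j\ge1}t^j/j^s$. By Poisson summation, their finite-size corrections are $O(e^{-cL})$, uniformly for $z$ bounded away from zero.

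For $\mu<\mu_0:=2U\rho(0)$, the equation $z+2U\rho(z)=\mu$ has a unique solution $z(\mu)<0$. The normal state has density and pressure
$$n_N(\mu)=\rho(z(\mu)),\qquad P_N(\mu)=p_0(z(\mu))+Un_N(\mu)^2 .$$
Differentiation gives $P_N'=n_N$ and $0<P_N''<1/(2U)$. Also $P_N(-\infty)=0$. The free energy density at $n=n_N(\mu)$ is $f_N(n)=\mu n-P_N(\mu)$. We define
$$n_c=n_N(0),\qquad P_c=P_N(0),\qquad \chi=P_N''(0). \tag{5}$$

### 3.3. Equilibrium state

Suppose that $M$ condensed particles occupy a ball of radius $R$ from which the normal gas is expelled. The cost is $\pi^2M/R^2+4\pi P_cR^3/3$. Its minimum is $\beta M^{3/5}$, attained at $R=R_M$, where
$$R_M=\Big(\frac{\pi M}{2P_c}\Big)^{1/5},\qquad \beta=\frac{10\pi}{3}\Big(\frac\pi2\Big)^{3/5}P_c^{2/5}. \tag{6}$$
The corresponding amplitude is
$$\varphi_M(x)=\sqrt{\frac{M}{2\pi R_M}}\;\frac{\sin(\pi|x|/R_M)}{|x|}\quad(|x|<R_M),$$
and zero outside the ball. The next theorem shows that no Gaussian state does better.

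**Theorem 2.** *(a) The free energy density is*
$$\lim_{L\to\infty}\frac{F_0(nL^3,L)}{L^3}=\begin{cases}f_N(n),&n\le n_c,\\ -P_c,&n\ge n_c.\end{cases} \tag{7}$$

*(b) Let $N=n_cL^3+D$, with $cL^{15/7}\le D\le CL^3$. Then*
$$F_0(N,L)+P_cL^3=(1+o(1))\min_{0\le M\le D}\Phi(M),\qquad \Phi(M)=\frac{(D-M)^2}{2\chi L^3}+\beta M^{3/5}. \tag{8}$$

*(c) Suppose also that $D^{7/5}/(2\chi\beta L^3)\to\Theta\in(0,\infty]$, and put $\Theta_c=\frac7{10}(\frac74)^{2/5}$. Consider any states with $\mathcal F\le F_0+o(D^{3/5})$, and let $M=\|\varphi\|^2$.*

- *If $\Theta<\Theta_c$, then $M=o(D)$.*
- *If $\Theta>\Theta_c$, then $M/D$ tends to the larger root $\xi$ of $\xi^{2/5}(1-\xi)=3/(10\Theta)$. This root increases from $4/7$ at $\Theta_c$ to $1$ at $\Theta=\infty$. Moreover, for suitable centers $x_0$,*
$$\big\|\,|\varphi|-\varphi_M(\cdot-x_0)\big\|^2=o(M). \tag{9}$$

*Proof.* By Theorem 1 and (3), it suffices to work with $\mathcal G$.

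*Step 1: a local lower bound.* For $\mu\le\mu_0/2$, put $\nu(x)=n_N(\mu-2U|\varphi(x)|^2)$ and use $\tilde n^2\ge2\nu\tilde n-\nu^2$. Apply (2) with $\omega=p^2$ and
$$Y=2U(\nu+|\varphi|^2)-\mu=-z(\mu-2U|\varphi|^2)\ge-z(\mu_0/2)>0 .$$
Since $\operatorname{Tr}\gamma=N-M$, this gives
$$\mathcal G\ge\mu(N-M)-L^3P_N(\mu)+E_\mu(\varphi)-o(1), \tag{10}$$
$$E_\mu(\varphi)=\int\big[|\nabla\varphi|^2+w_\mu(|\varphi|^2)\big]dx,\qquad w_\mu(t)=P_N(\mu)-P_N(\mu-2Ut)\ge0 .$$
For $n\le n_c$, choose $\mu\le0$ with $n_N(\mu)=n$. Then $\mathcal G\ge L^3f_N(n)-o(1)$, and the normal state attains this bound. This proves the first line of (7). The second line follows from (b).

*Step 2: the droplet energy.* Let $\mu\to0$ and $M\to\infty$, with $M=O(L^3)$ and $E_\mu=O(M^{3/5})$. We claim that
$$E_\mu(\varphi)\ge(1-o(1))\beta M^{3/5}, \tag{11}$$
and that asymptotic equality implies (9).

Put $\tau=M^{1/10}$ and $u=(|\varphi|-\tau)_+$. The function $w_\mu$ is concave and increasing, with $w_\mu(0)=0$ and $w_\mu(\tau^2)\to P_c$. Hence $w_\mu(t)\ge(1-o(1))P_c\min(t/\tau^2,1)$, and so
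$$E_\mu\ge\|\nabla u\|^2+(1-o(1))P_c\,|\{u>0\}|,\qquad \big\|\,|\varphi|-u\big\|^2\le C\tau^2E_\mu=o(M).$$

To pass to $\mathbb R^3$, take a cutoff $\vartheta$ that vanishes on the faces of the cube and equals one beyond a distance $\ell=L^{4/5}$ from them. Averaging over translations shows that the cube can be placed so that $\|(1-\vartheta)u\|^2\le CM\ell/L$. Then $u_1=\vartheta u$ belongs to $H^1(\mathbb R^3)$, and
$$\|u_1\|^2=(1-o(1))M,\qquad \|\nabla u_1\|\le\|\nabla u\|+C\sqrt M/\ell .$$
Here $M/\ell^2=o(M^{3/5})$. Write $|\{u_1>0\}|=4\pi\varrho^3/3$. Apply (iv) to an open set of almost the same volume containing $\{u_1>0\}$. This gives
$$E_\mu\ge(1-o(1))\big(\pi^2M/\varrho^2+4\pi P_c\varrho^3/3\big),$$
which implies (11).

Asymptotic equality forces $\varrho/R_M\to1$ and near equality in (iv). Translate $u_1$, rescale lengths by $R_M$, and normalize. The resulting functions are bounded in $H^1$, their Dirichlet integrals tend to $\pi^2$, and the sets where they are positive converge in measure to the unit ball. By the Sobolev and Hölder inequalities, their mass outside that ball tends to zero. By Rellich's theorem they are precompact in $L^2$. Every limit is nonnegative, vanishes outside the ball, and has Rayleigh quotient at most $\pi^2$. It is therefore the Dirichlet ground state, which proves (9).

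*Step 3: a trial state.* Let $M$ minimize $\Phi$ on $[0,D]$, and put $R=R_M$. Since $\Phi(M)\le\beta D^{3/5}$, we have $(D-M)/L^3=O(L^{-3/5})$. Let $\theta$ be a smooth cutoff equal to zero for $|x|\le R$ and to one for $|x|\ge R+1$. Take
$$\varphi=\varphi_M,\qquad \gamma=\theta\gamma_0\theta,$$
where $\gamma_0$ is the homogeneous normal state whose density $n'$ satisfies $n'\int\theta^2=N-M$. Then
$$n'-n_c=(1+o(1))\big[D-M+O(R^3+1)\big]/L^3 .$$
The term $\tilde n|\varphi|^2$ vanishes. Using (ii), $\theta^4\le\theta^2$, and $\int|\nabla\theta|^2=O(R^2+1)$, we obtain
$$\mathcal G\le\pi^2M/R^2+f_N(n')\int\theta^2+O(R^2+1).$$
Now $f_N(n')=-P_c+(1+o(1))(n'-n_c)^2/(2\chi)$. Hence
$$\mathcal G+P_cL^3\le\min\Phi+o(D^{3/5}). \tag{12}$$

*Step 4: the matching lower bound.* Take any state satisfying (12), and let $M=\|\varphi\|^2$. In (10) choose $\mu=(D-M)/(\chi L^3)$, truncated to $|\mu|\le L^{-1/2}$. If the truncation is active, then $\mathcal G+P_cL^3\ge cL^2$. This contradicts (12), whose right side is $O(L^{9/5})$. Therefore
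$$\mathcal G+P_cL^3\ge(1-o(1))\frac{(D-M)^2}{2\chi L^3}+E_\mu(\varphi)-o(1).$$
It follows that $E_\mu=O(D^{3/5})$. Since $D^{7/5}\ge cL^3$, it also follows that $M=O(D)$.

Along any subsequence with $M/D$ bounded below, (11) applies. If $M=o(D)$, the term $\beta M^{3/5}$ is negligible. In both cases
$$\mathcal G+P_cL^3\ge\Phi(M)-o(D^{3/5}).$$
The function $\Phi$ increases for $M>D$, and $\min\Phi$ is of order $D^{3/5}$. This proves (b).

It also shows that $M/D$ asymptotically minimizes $\Theta(1-\xi)^2+\xi^{3/5}$. The point $\xi=0$ is a minimizer exactly when $\Theta\,\xi^{2/5}(2-\xi)\le1$ on $[0,1]$. The left side is largest at $\xi=4/7$, which gives $\Theta_c$. Above $\Theta_c$, the stationarity condition gives the stated root. Comparison with (12) then forces asymptotic equality in (11), and (9) follows. ∎

## 4. Interaction of finite range

Let $f$ solve $-2\Delta f+Vf=0$ with $f\to1$ at infinity, and put $g=Vf$. The standard properties of $f$ are [16]
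$$\int g=8\pi a,\qquad \max(0,1-a/|x|)\le f\le1,$$
$$\int|\nabla f|^2=\int\frac{d^3p}{(2\pi)^3}\frac{\hat g^2}{4p^2},\qquad \int\Big(|\nabla f|^2+\frac12Vf^2\Big)=4\pi a. \tag{13}$$
The last expression is minimal among functions tending to one. Testing it with $(1-r^{2/3}/|x|)_+$ gives $a\le Cr^{2/3}$. Scaling and monotonicity in the potential give $a\ge cr$ for $r\le1$. Thus $a\to0$ as $r\to0$, and $\int|y|^2V\le Ca^2$.

Let $P_r(\mu)$ be any limit point of $-L^{-3}\inf(\mathcal F-\mu N)$ as $L\to\infty$. By *equilibrium states* we mean states within $o(L^3)$ of this infimum. The limit $L\to\infty$ is always taken before $r\to0$. Define
$$\mu_c=\sqrt{16\pi aP_c}. \tag{14}$$

**Theorem 3.** *Fix $0<\kappa<1$, and let $r\to0$.*

*(a) Uniformly for $\mu\le\kappa\mu_c$,*
$$0\le P_r(\mu)-P_N(\mu)\le C_\kappa a^{2/3}.$$
*Equilibrium states have density $n_N(\mu)+O(a^{1/6})$.*

*(b) If $\mu\ge0$ and $a\mu\to0$, then*
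$$P_r(\mu)=(1+o(1))\max\Big\{P_c,\ \frac{\mu^2}{16\pi a}\Big\}. \tag{15}$$

*(c) If also $\mu\ge\mu_c/\kappa$, equilibrium states have density $(1+o(1))n_*$, where $n_*=\mu/(8\pi a)$. They are asymptotically uniform and fully condensed, and paired within the range of the potential:*
$$L^{-3}\int\big||\varphi|^2-n_*\big|\,dx=o(n_*),\qquad L^{-3}W_2=o(n_*^2). \tag{16}$$

The proof rests on two local inequalities, valid for every state.

### 4.1. Local bounds on the interaction energy

**Lemma 1.** *Let $\varepsilon>0$. Let $\nu(x)\ge0$ and $0\le s(x)\le|\varphi(x)|^2$ satisfy $\nu+s\le J$. Put*
$$\bar e(x)=U^{-1}\int V(y)|\varphi'-\varphi|\,dy,\qquad \tilde s=(s-\sqrt s\,\bar e)_+ .$$
*Then $\|\bar e\|\le Ca\|\nabla\varphi\|$, and*
$$W_1\ge\int\big[(2U\nu+2U\tilde s-\varepsilon)\tilde n-U\nu^2\big]dx-\eta\operatorname{Tr}(-\Delta\gamma),\qquad \eta=CJ^2a^2/\varepsilon .$$

*Proof.* Put $d=b'-b$ and $e=\varphi'-\varphi$. The Cauchy–Schwarz inequality gives
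$$\tfrac12\big(|b|^2|b'|^2+|\langle b,b'\rangle|^2\big)\ge(\operatorname{Re}\langle b,b'\rangle)^2\ge2\nu\tilde n-\nu^2-2\nu|b||d| .$$
Next let $X=\varphi b'+\varphi'b=2\varphi b+\varphi d+eb$. Multiplying by $\sqrt s/|\varphi|\le1$ shows that
$$|X|\ge(2\sqrt s-|e|)_+|b|-\sqrt s\,|d| .$$
Consequently
$$\tfrac12|X|^2\ge2(s-\sqrt s\,|e|)_+\,\tilde n-2s|b||d| .$$
Add the two bounds and integrate against $V$, using convexity of $(\cdot)_+$. The remainder obeys
$$2U(\nu+s)|b||d|\le\varepsilon\tilde n+U^2J^2|d|^2/\varepsilon .$$
Finally, $\|d\|^2\le|y|^2\operatorname{Tr}(-\Delta\gamma)$ and $\|e\|^2\le|y|^2\|\nabla\varphi\|^2$. ∎

**Lemma 2.** *Let $h(p)\ge\varepsilon>0$ be even, and let $\sigma=\min(|\varphi|^2,\sigma_0)$ for a constant $\sigma_0$. Then*
$$W_2+\operatorname{Tr}h\gamma+\tfrac12\|\nabla\varphi\|^2\ge\int\Big[8\pi a\sigma|\varphi|^2-I_h\sigma^2-Ca^3\sigma_0^2|\varphi|^2-\frac{16\pi^2a^2}{\varepsilon}\sigma^2\tilde n\Big]dx,$$
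*where*
$$I_h=\frac12\int Vf^2+L^{-3}\sum_p\frac{\hat g(p)^2}{4h(p)} .$$

*Proof.* Put $\zeta=\sigma\varphi^2/|\varphi|^2$, with $\zeta=0$ where $\varphi=0$. Expanding $|\varphi\varphi'+\alpha-\zeta f(y)|^2\ge0$ gives
$$W_2\ge\operatorname{Re}\iint g(y)\,\bar\zeta(x)\big[\varphi\varphi'+\alpha(x,x+y)\big]-\frac12\int Vf^2\int\sigma^2 . \tag{17}$$
Let $\tilde\psi_p$ be the Fourier modes of $\tilde\psi$, and define
$$B_p=L^{-3/2}\int e^{-ipx}\zeta(x)\tilde\psi^\dagger(x)\,dx,\qquad A_p=\tilde\psi_p+\frac{\hat g(p)}{2h(p)}B_p .$$
We have
$$[B_p^\dagger,B_p]=L^{-3}\int\sigma^2,\qquad \sum_p\langle B_pB_p^\dagger\rangle=\int\sigma^2\tilde n,\qquad |\hat g|\le8\pi a .$$
Therefore $\sum_ph(p)\langle A_p^\dagger A_p\rangle\ge0$ implies
$$\operatorname{Tr}h\gamma+\operatorname{Re}\iint g\,\bar\zeta\,\alpha\ge-L^{-3}\sum_p\frac{\hat g^2}{4h}\int\sigma^2-\frac{16\pi^2a^2}{\varepsilon}\int\sigma^2\tilde n .$$
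This bounds the term containing $\alpha$ in (17).

In the other term, replacing $\varphi'$ by $\varphi$ gives $8\pi a\int\sigma|\varphi|^2$. The error is at most $\sigma_0\|\varphi\|\,\|\nabla\varphi\|\int g|y|$. Since $\int g|y|\le(\int g)^{1/2}(\int V|y|^2)^{1/2}\le Ca^{3/2}$, it is bounded by $\frac12\|\nabla\varphi\|^2+Ca^3\sigma_0^2\|\varphi\|^2$. ∎

### 4.2. Upper bound on the pressure

Fix a small $\delta>0$, and choose
$$h(p)=\varepsilon+(1-2\delta)p^2\,\mathbf 1(|p|>p_1),\qquad \sigma_0=\frac{\mu_++\sqrt a}{4\pi a},$$
where $\mu_+=\max(\mu,0)$. The parameters $\varepsilon$ and $p_1$ are fixed below. The two lemmas give
$$\begin{aligned}\mathcal F-\mu N\ge{}&\tfrac12\|\nabla\varphi\|^2+\operatorname{Tr}[(\omega+Y)\gamma]-TS(\gamma)-U\int\nu^2\\&+\int\big[8\pi a\sigma|\varphi|^2-I_h\sigma^2-\mu'|\varphi|^2\big],\end{aligned} \tag{18}$$
where
$$\omega=(1-\eta)p^2-h+\varepsilon,\qquad \mu'=\mu+Ca^3\sigma_0^2,$$
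$$Y=2U(\nu+\tilde s)-\mu-Y_1,\qquad Y_1=2\varepsilon+16\pi^2a^2\sigma^2/\varepsilon .$$

The sum in $I_h$ converges to an integral as $L\to\infty$. Its tails are uniformly small, because $L^{-3}\sum_p\hat g^2$ is bounded by Parseval's identity. By (13),
$$\lim_{L\to\infty}I_h\le\frac{4\pi a}{1-2\delta}+\frac{Ca^2p_1^3}{\varepsilon}. \tag{19}$$

For $t\ge0$ and $\sigma=\min(t,\sigma_0)$, define
$$q(t)=8\pi a\sigma t-4\pi a(1+3\delta)\sigma^2-\mu't .$$
For $t\le\sigma_0$ this equals $4\pi a(1-3\delta)t^2-\mu't$. Beyond $\sigma_0$ it increases linearly. Hence
$$q(t)\ge-\mu't,\qquad q(t)\ge-\frac{(\mu'_+)^2}{16\pi a(1-3\delta)} . \tag{20}$$
After passing to subsequences, there are two cases.

*Case 1: $\mu\le C\sqrt a$.* Choose $K$ with $P_N(\mu_0/2-2UK)\le\delta$, and set
$$s=\min(|\varphi|^2,K),\qquad \nu=n_N(\mu-2U\tilde s),\qquad \varepsilon=a^{2/3},\qquad p_1=a^{-1/18}.$$
Then $J$ is bounded, $\eta=O(a^{4/3})$, $\mu'=\mu+O(a^2)$ and $Y_1=O(a^{1/3})$. The last term of (19) is $O(a^{7/6})$.

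Since $z(0)=-2Un_c$, for small $r$ we have
$$Y=-z(\mu-2U\tilde s)-Y_1\ge Un_c/2 .$$
We can therefore apply (2). The result differs from $-\int P_N(\mu-2Us)$ by three errors.

1. The dispersion $\omega$ equals $(1-\eta)p^2$ up to $p_1$ and is at least $\delta p^2$ beyond. Replacing it by $p^2$ costs $O(\eta)+O(e^{-\delta p_1^2/2T})$ per unit volume.
2. Removing $Y_1$ costs at most $\rho(0)Y_1=O(a^{2/3})+O(a^{4/3})\sigma^2$. The second term is absorbed in the coefficient $1+3\delta$ of $q$.
3. Replacing $\tilde s$ by $s$ costs at most $C\sqrt K\,\bar e\le Ca+C\bar e^2/a$. The integral of the last term is at most $Ca\|\nabla\varphi\|^2$, which is absorbed by $\frac12\|\nabla\varphi\|^2$.

Thus, for small $r$ and large $L$,
$$\mathcal F-\mu N\ge\int w(|\varphi|^2)\,dx-C_\delta a^{2/3}L^3,\qquad w(t)=q(t)-P_N\big(\mu-2U\min(t,K)\big). \tag{21}$$

If $\mu'\le0$, then $w\ge-P_N(\mu)$ everywhere. If $\mu'>0$, then $\mu\to0$, and for $t\le K$ convexity of $P_N$ gives
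$$w(t)+P_N(\mu)\ge\big[2Un_N(\mu-2UK)-\mu'\big]t\ge0 .$$
For $t\ge K$, Eq. (20) gives
$$w(t)\ge-\delta-\frac{\mu'^2}{16\pi a(1-3\delta)} .$$
When $\mu\le\kappa\mu_c$, the right side exceeds $-P_N(\mu)$ if $\delta$ is small enough, depending on $\kappa$. This proves the upper bound in (a). Letting $\delta\to0$ after $r\to0$ proves the upper bound in (15) for this case.

*Case 2: $\mu/\sqrt a\to\infty$ and $a\mu\to0$.* Take $s=0$, $p_1=0$, $\varepsilon=1+\mu$ and $\nu=5\varepsilon/(2U)$. Then $\eta\to0$, $\omega\ge\delta p^2$, $Y\ge\varepsilon$ and $\mu'=(1+o(1))\mu$. Equations (2), (18) and (19) give
$$\mathcal F-\mu N\ge\int q(|\varphi|^2)\,dx-C_\delta(1+\mu)^2L^3 . \tag{22}$$
Since $(1+\mu)^2=o(\mu^2/a)$, Eq. (20) gives the upper bound in (15).

### 4.3. Trial states and equilibrium densities

For $\mu<\mu_0$, take $\varphi=\alpha=0$ and the Bose distribution with chemical potential $z(\mu)$. Since $W_1\le U\tilde n^2L^3$, we get $P_r(\mu)\ge P_N(\mu)$.

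For $\mu\ge\mu_c$, put $\ell=\sqrt{a/\mu}$ and
$$u=1-\min\Big(1,\frac{f}{1-a/\ell}\Big).$$
By (13), $u$ vanishes for $|x|\ge\ell$, and
$$\|u\|^2\le Ca^2\ell,\qquad \int\Big[|\nabla u|^2+\tfrac12V(1-u)^2\Big]\le\frac{4\pi a}{(1-a/\ell)^2}.$$
Take the pure Gaussian state with $\varphi=\sqrt{n_*}$ and $\alpha(x,x')=-n_*u(x-x')$, periodically extended. Periodization only lowers $W_2$. By (4), $\tilde n\le Cn_*^2a^2\ell$, and the kinetic energy density is at most $n_*^2\|\nabla u\|^2$. Hence
$$\frac{\mathcal F-\mu N}{L^3}\le\frac{4\pi an_*^2}{(1-a/\ell)^2}+U(2n_*\tilde n+\tilde n^2)-\mu n_*\le-\frac{\mu^2}{16\pi a}\big(1-C\sqrt{a\mu}\big).$$
This completes the pressure estimates in (a) and (b).

An equilibrium density $n$ at $\mu$ satisfies $P_r(\mu+\tau)\ge P_r(\mu)+\tau n$, with the limit points taken along a common sequence. For the density in (a), take $\tau=\pm(1-\kappa)\mu_c/2$ and use the pressure estimate with $(1+\kappa)/2$ in place of $\kappa$. For the density in (c), take $\tau=\pm\tau_0\mu$, use (15), and let $\tau_0\to0$.

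To prove (16), put $\varsigma=|t/n_*-1|$. For $\mu\ge\mu_c/\kappa$ and small $r$, the integrands in (21) and (22) are at least
$$-(1+C\delta)\frac{\mu^2}{16\pi a}+c_\kappa\frac{\mu^2}{a}\min(\varsigma^2,\varsigma).$$
For $t\le\sigma_0$ this follows by completing the square in $q$, and for $t\ge\sigma_0$ from its linear growth. For $t\le K$ in Case 1, use instead $w\ge-P_c-o(1)$ and $P_c\le\kappa^2\mu^2/(16\pi a)$. Comparing with the trial state and letting $\delta\to0$ gives the first statement in (16).

Finally, (2) with $Y=1$ and the inequality $\mathcal F-\mu N\le0$ give $W_2\le(\mu+1)N+CL^3$. This is $o(n_*^2)L^3$, which completes the proof of Theorem 3. ∎

## 5. Temperature dependence of physical observables

**Transition temperature.** For the contact interaction, condensation begins at $n=n_c(T)$. By (5), the transition temperature is the solution $T_c$ of
$$n\lambda^3=g_{3/2}\big(e^{-2Un/T}\big). \tag{23}$$
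The function $T^{3/2}g_{3/2}(e^{-2Un/T})$ increases strictly from zero to infinity. So $T_c$ is unique, and it exceeds the ideal-gas value $T^{\rm IBG}$ at every coupling. The expansion $g_{3/2}(e^{-x})=\zeta(3/2)-2\sqrt{\pi x}+O(x)$ gives
$$\frac{T_c-T^{\rm IBG}}{T^{\rm IBG}}=\frac{8\sqrt\pi}{3\,\zeta(3/2)^{2/3}}\,(a_Bn^{1/3})^{1/2}+O(a_Bn^{1/3}). \tag{24}$$
Huang [17] obtained a square-root law from a truncated virial expansion, with a coefficient larger by $\sqrt2$. Equation (24) is the exact weak-coupling law of the contact HFB theory.

**Comparison with the SSED.** Every SSED has $n=n_0+\rho(-2Un_0)$ with $n_0>0$. This exceeds $n_c=\rho(-2Un_c)$: the claim is immediate if $n_0\ge n_c$, and follows from monotonicity of $\rho$ otherwise. Therefore
$$T_r<T_c$$
at every coupling.

The ideal-gas free energy at density $\tilde n$ is at least $z\tilde n-p_0(z)$ for each $z<0$. Choosing $z=-2Un_c$ gives
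$$f^{\rm SSED}+P_c\ge U(\tilde n-n_c)^2+2U\tilde n\,n_0>0 .$$
By (7), the SSED is thus never the equilibrium state at positive temperature.

**Equation of state.** Below $T_c$, the contact theory has $\mu=0$ and pressure $P_c(T)$, independent of density. The isotherm is flat, so its compressibility is infinite rather than negative. The condensate fraction is $1-n_c(T)/n$, which vanishes continuously at $T_c$. By (6) and (9), the condensate occupies a volume of order $N^{3/5}$, a vanishing fraction of the box.

At finite range, Theorem 3 shows that the density rises from $n_c$ to
$$n_+=\sqrt{\frac{P_c(T)}{4\pi a}}$$
within a window of chemical potentials of width $o(\mu_c)$. Above $n_+$ and for $n\ll a^{-2}$, the limiting equation of state is $P=4\pi an^2$. Its compressibility $1/(8\pi an^2)$ is positive. By (16), this phase has macroscopic single-particle and pair amplitudes, as anticipated in [5].

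## 6. Discussion of results

Self-elimination is an exact property of the zero-range HFB theory, in inhomogeneous states as well. It removes the repulsion of the condensate with itself but leaves its repulsion with the thermal cloud. The cloud therefore compresses the condensate into one droplet. In a finite box, the droplet appears abruptly at an excess of order $L^{15/7}$ particles, and it immediately takes $4/7$ of them.

A nonzero range restores the energy density $4\pi a|\varphi|^4$. The collapse then stops where the condensate pressure equals that of the normal gas.

Two limitations should be noted. First, Theorem 3 locates the density change within $o(\mu_c)$, but does not prove an exact discontinuity at fixed $r>0$. Second, all the results concern the HFB variational problem. In particular, (24) describes the limit $a/a_B\to0$ of that approximation. It does not contradict the linear shift found for real dilute gases [18] or for HFB theory at bounded $U/a$ [7].
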